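\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\allowdisplaybreaks
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\M{\mathcal M}
\def\Q{\mathcal Q}
\def\U{\mathcal U}
\def\V{\mathcal V}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Variation of rough singular integrals]{On weighted weak type estimates for the variation of rough truncated singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a weak type $(1,1)$ estimate with an arbitrary weight for the jump and variation functions of the truncations of a rough homogeneous singular integral. As a consequence we find all kernels for which these functions are of weak type $(1,1)$ with respect to every $A_1$ weight. This answers a question of Chen, Liu and Wang.
\end{abstract}
\maketitle

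\section{Introduction and Statement of the Results.}

Let $d\ge2$, let $\Omega\in L^1(S^{d-1})$ have mean zero and let $K(x)=\Omega(x/|x|)|x|^{-d}$. For $0<a\le b<\infty$ and locally integrable $f$ we put
\begin{equation*}
T_{a,b}f(x)=\int_{a<|x-y|\le b}K(x-y)f(y)\,dy.
\end{equation*}
For $\lambda>0$ the jump function $N_\lambda f(x)$ is the supremum of those $n$ for which there are radii $a_1<b_1\le a_2<\dots\le a_n<b_n$ with $|T_{a_i,b_i}f(x)|>\lambda$ for all $i$. The $\varrho$-variation is
\begin{equation*}
V_\varrho f(x)=\sup\Big(\sum_i|T_{a_i,b_i}f(x)|^\varrho\Big)^{1/\varrho},
\end{equation*}
with the supremum over all such finite sequences of radii.

For $\Omega\in L^q$, $q>1$, and $\varrho>2$ the operators $\lambda N_\lambda^{1/2}$ and $V_\varrho$ are bounded on $L^p$, $1<p<\infty$, see \cite{JSW}, and \cite{CDHL} for weights. Their unweighted weak type $(1,1)$ has been proved for $\Omega\in L\log L$ in \cite{BS}, after the results of \cite{CR}, \cite{S} for the singular integral and of \cite{L} for its maximal truncation.

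Weighted weak type estimates are known for the singular integral \cite{V}, \cite{FS}, \cite{LPRR} and for its maximal truncation \cite{CLW}, \cite{W}. For $V_\varrho$ and $w\in A_1$ they are known if $\Omega$ is H\"older continuous \cite{MTX}. Chen, Liu and Wang \cite[Question 1.3]{CLW} ask whether this regularity can be dropped. They show that it can, if the radii are restricted to powers of $2$ or if the truncations are made smooth, and leave the question open for $V_\varrho$ itself.

We answer it by means of an estimate valid for every weight, that is, for every locally integrable $w\ge0$. Fix $1<q\le\infty$. For a cube $R$ and an integer $s\ge0$ let
\begin{equation*}
\phi_R(u)=\frac{|R\cap\{w>u\}|}{|R|},\qquad
m_s(w,R)=\int_0^\infty\min\{2^{-s},\phi_R(u)^{1/q'}\}\,du,
\end{equation*}
and define
\begin{equation*}
M_{(s)}w(x)=\sup_{R\ni x}m_s(w,R),\qquad \M_qw=\sum_{s\ge0}M_{(s)}w.
\end{equation*}
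For $q=\infty$ the number $m_s(w,R)$ is the largest value of $w(E)/|R|$ over the sets $E\subset R$ with $|E|=2^{-s}|R|$.

\begin{theorem}\label{main}
Let $1<q\le\infty$, $\varrho>2$, and let $\Omega\in L^q(S^{d-1})$ have mean zero. For every weight $w$ and all $\alpha,\lambda>0$
\begin{equation}\label{main_est}
w\{\lambda(N_\lambda f)^{1/2}>\alpha\}+w\{V_\varrho f>\alpha\}\le\frac{C\|\Omega\|_q}{\alpha}\int|f|\,\M_qw,
\end{equation}
where $C$ depends only on $d,q,\varrho$.
\end{theorem}

\begin{corollary}\label{char}
Let $\varrho>2$ and let $\Omega\in L^1(S^{d-1})$ have mean zero. The operator $V_\varrho$ maps $L^1(w)$ into $L^{1,\infty}(w)$ for every $w\in A_1$ if and only if $\Omega\in L^q$ for every $q<\infty$. The same holds for the operators $\lambda N_\lambda^{1/2}$, with bounds independent of $\lambda$.
\end{corollary}

\begin{corollary}\label{bounded}
Let $q=\infty$.
\begin{enumerate}[1.]
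\item For each $\epsilon>0$ one can replace $\M_\infty w$ in \eqref{main_est} by the Orlicz maximal function $C_\epsilon M_{L(\log L)^{1+\epsilon}}w$.
\item If $w\in A_1$, one can replace it by $C[w]_{A_1}[w]_{A_\infty}w$, and so by $C[w]_{A_1}^2w$.
\item In the last estimate $[w]_{A_1}^2$ cannot be replaced by $\psi([w]_{A_1})$ with $\psi$ increasing and $\psi(t)=o(t^2)$, for either of the two terms on the left of \eqref{main_est}.
\end{enumerate}
\end{corollary}

Here $[w]_{A_\infty}$ is the Fujii--Wilson constant. Part 2 has one logarithm less than the bound obtained in \cite{LPRR}, \cite{CLW} for the singular integral and its maximal truncation. Part 3 concerns bounds uniform over $\|\Omega\|_\infty\le1$: the kernel in our example depends on the weight. Kernels which belong only to $L\log L$ are not covered by Theorem \ref{main}.

The proof rests on Seeger's estimates \cite{S}, combined with $L^p$ bounds for a positive majorant as in \cite{CCDO}. In Lemma \ref{var} the majorant reduces the number of truncation points, after which Menshov's inequality applies; compare \cite{PZ} for a discrete operator. The ordering of cubes into generations used there comes from \cite{KL}, \cite{L}, and an unweighted estimate of the same kind is proved in \cite{BS}. Lemma \ref{weight} is a version of Vargas' splitting of cubes according to the weight \cite{V}. The good part of the Calder\'on--Zygmund decomposition needs a separate argument, since $w$ is arbitrary. We estimate the adjoint of the linearized operator near $L^1$, as was done for maximal truncations in the Calder\'on--Zygmund setting in \cite{H}. That jumps can be controlled by seminorms is an observation of \cite{MSZ}.

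\section{Definitions.}

Cubes have sides parallel to the axes, $\ell(Q)$ is the side length of $Q$ and $\gamma Q$ is its concentric dilate. By $M$ we denote the Hardy--Littlewood operator over cubes, and $M_rw=(Mw^r)^{1/r}$. The sphere carries the normalized measure $\sigma$. The constants $C,c$ and $0<\delta\le1$ depend only on $d$ and on the exponents involved, and change from place to place. We write $\M$ for $\M_q$. This operator is monotone and $Mw\le M_{(0)}w\le\M w$.

For $n\ge1$ let
\begin{equation*}
W_nf(x)=n^{-1/2}\sup\sum_{i=1}^n|T_{a_i,b_i}f(x)|,\qquad a_1\le b_1\le\dots\le a_n\le b_n.
\end{equation*}
This is sublinear in $f$ and in $\Omega$. By continuity in the radii it is the increasing limit of the suprema over finite sets of rational radii. We have
\begin{equation}\label{jump_W}
\{\lambda(N_\lambda f)^{1/2}>\alpha\}\subset\{W_nf>\alpha\},\qquad n=\lfloor\alpha^2/\lambda^2\rfloor+1.
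\end{equation}
In any sequence of increments the $2^j$-th largest is at most $2^{-j/2}W_{2^j}f$. Hence
\begin{equation}\label{var_W}
V_\varrho f\le\sum_{j\ge0}2^{-j(1/2-1/\varrho)}W_{2^j}f.
\end{equation}

A \emph{linearization} of $W_n$ is an operator
\begin{align*}
Uf(x)&=\int K(x-y)e(x,|x-y|)f(y)\,dy,\\
e(x,\rho)&=n^{-1/2}\sum_{i=1}^nc_i(x)1_{(a_i(x),b_i(x)]}(\rho),
\end{align*}
where $c_i,a_i,b_i$ are measurable, $|c_i|\le1$, and the radii are ordered as above and belong to a finite set. Thus $|Uf|\le W_nf$, $|e|\le n^{-1/2}$, and the total variation of $e(x,\cdot)$ is at most $2n^{1/2}$. The transpose of $U$ is denoted by $U^*$.

Let $\Q$ be a family of disjoint dyadic cubes with $A=\sum_{Q\in\Q}|Q|<\infty$, and let $s\ge s_0=d+4$ be an integer. For $Q\in\Q$ we define $k=k(Q)$ by $2^k=2^s\ell(Q)$ and put
\begin{equation*}
I_Q=(2^k,2^{k+1}],\qquad \widehat Q=2^{s+3}Q,\qquad Q^*=2^{s_0+2}Q.
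\end{equation*}
If $y\in Q$ and $|x-y|\in I_Q$, then $x\in\widehat Q$. If $y\in Q$ and $x\notin Q^*$, then $|x-y|>2^{s_0}\ell(Q)$.

Given functions $\mu_Q\ge0$ supported in $Q$ with $\int\mu_Q\le|Q|$, let
\begin{equation*}
P(x)=\sum_Q\int|K(x-y)|1_{I_Q}(|x-y|)\mu_Q(y)\,dy.
\end{equation*}
By H\"older's inequality, for $v\ge0$
\begin{equation}\label{P_dual}
\int Pv\le C\|\Omega\|_q\sum_Q|Q|\Big(\frac1{|\widehat Q|}\int_{\widehat Q}v^{q'}\Big)^{1/q'}.
\end{equation}
The last sum is at most $\int_{\bigcup Q}M_{q'}v$, and $M_{q'}$ is bounded on $L^{p'}$ for $p<q$. So, uniformly in $s$,
\begin{equation}\label{P_norm}
\|P\|_1\le C\|\Omega\|_1A,\qquad \|P\|_p^p\le C\|\Omega\|_q^pA\quad(1<p<q).
\end{equation}
For a function with $|u|\le P$, for $\eta>0$ and $1<p<p_1$ we will use the inequality
\begin{equation}\label{upgrade}
\|u\|_p^p\le\eta^{p-1}\|P\|_1+|\{|u|>\eta\}|^{1-p/p_1}\|P\|_{p_1}^p.
\end{equation}

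Two functions dominated by $P$ will occur. First, let $\beta_Q(y,\rho)$ vanish outside $Q\times I_Q$, let $\int\beta_Q(y,\rho)\,dy=0$ for each $\rho$, and let the total variation of $\beta_Q(y,\cdot)$ on $(0,\infty)$ be at most $\mu_Q(y)$. We put
\begin{equation*}
\U(x)=\sum_Q\int K(x-y)\beta_Q(y,|x-y|)\,dy.
\end{equation*}
Second, let $b_Q$ be \emph{atoms}: $b_Q$ is supported in $Q$, $\int b_Q=0$ and $\|b_Q\|_1\le|Q|$. We put
\begin{equation*}
B(x,t)=\sum_Q\int_{|x-y|\le t}K(x-y)1_{I_Q}(|x-y|)b_Q(y)\,dy
\end{equation*}
and denote by $\V(x)$ the $2$-variation of $t\mapsto B(x,t)$. Then $\V\le P$ with $\mu_Q=|b_Q|$. By \eqref{P_norm}, in proving $L^p$ bounds for $\U$ and $\V$ we may assume that $\Q$ is finite.

\section{Lemmas.}

We use two published estimates. The first is the jump inequality of \cite[Theorem 1.2]{JSW}: if $\Omega\in L^q$, $q>1$, has mean zero and $1<p<\infty$, then
\begin{equation}\label{JSW}
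\sup_{\lambda>0}\|\lambda(N_\lambda f)^{1/2}\|_p\le C_{p,\Omega}\|f\|_p.
\end{equation}

\begin{lemma}\label{Lp}
If $\Omega\in L^q$ has mean zero and $1<p<\infty$, then $\|W_nf\|_p\le C\|\Omega\|_q\|f\|_p$, uniformly in $n$.
\end{lemma}
\begin{proof}
We have $n^{1/2}W_nf\le\int_0^\infty\min\{n,N_\lambda f\}\,d\lambda$. Let $\lambda_j=2^{j-1}\alpha n^{-1/2}$ for $j\ge0$. If $W_nf(x)>\alpha$, then $\sum_j\lambda_jN_{\lambda_j}f(x)>\alpha n^{1/2}/2$. Hence $\lambda_jN_{\lambda_j}f(x)>c2^{-j/2}\alpha n^{1/2}$ for some $j$, which gives
\begin{equation*}
\lambda_j(N_{\lambda_j}f(x))^{1/2}>c\,2^{j/4}\alpha.
\end{equation*}
By \eqref{JSW}, $W_n$ is of weak type $(p,p)$ for all $1<p<\infty$, uniformly in $n$, and by interpolation it is of strong type. The dependence on $\Omega$ follows from the uniform boundedness principle, applied to the continuous seminorms $\Omega\mapsto\|W_nf\|_p$ with $\|f\|_p\le1$ and radii in a finite set.
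\end{proof}

The second is the combination of the $L^2$ and $L^1$ estimates in \cite[Section 2]{S}.

\begin{lemma}[Seeger]\label{seeger}
There are $N,\delta$ depending only on $d$ with the following property. Let $H_k$, $k\in\Z$, be supported in $\{2^{k-2}\le|x|\le2^{k+2}\}$ and satisfy $|\partial_\rho^lH_k(\rho\theta)|\le D\rho^{-d-l}$ for $\theta\in S^{d-1}$, $0\le l\le N$. Then for any atoms $b_Q$ we have $\sum_QH_{k(Q)}*b_Q=u_1+u_2$, where
\begin{equation*}
\|u_1\|_1\le CD2^{-\delta s}A,\qquad\|u_2\|_2^2\le CD^22^{-\delta s}A.
\end{equation*}
\end{lemma}

In the next three lemmas $\Omega$ need not have mean zero.

\begin{lemma}\label{BV}
If $\|\Omega\|_\infty\le1$, then $\|\U\|_2^2\le C2^{-\delta s}A$.
\end{lemma}
\begin{proof}
Take $0\le\chi\in C_c^\infty(-1,1)$ with $\sum_i\chi(t-i)=1$, and an integer $L\ge1$ comparable to $2^{\delta s/(2N+3)}$, with $\delta,N$ from Lemma \ref{seeger}. Let
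\begin{equation*}
\widetilde\beta_Q(y,\rho)=\sum_{L<i\le2L}\chi(L2^{-k}\rho-i)\,\beta_Q(y,2^ki/L),\qquad k=k(Q).
\end{equation*}
The difference $\beta_Q-\widetilde\beta_Q$ vanishes for $\rho\le2^k$. For other $\rho$ it is bounded by the variation of $\beta_Q(y,\cdot)$ on $[\rho-2^k/L,\rho+2^k/L]$. Therefore
\begin{equation*}
\int_0^\infty|\beta_Q-\widetilde\beta_Q|(y,\rho)\,\frac{d\rho}\rho\le\frac{C\mu_Q(y)}L,
\end{equation*}
and replacing $\beta_Q$ by $\widetilde\beta_Q$ changes $\U$ by a function of $L^1$ norm at most $CA/L$.

For each $i$ we apply Lemma \ref{seeger} to $H_k(x)=K(x)\chi(L2^{-k}|x|-i)$, with $D=CL^N$, and to the atoms $\beta_Q(\cdot,2^{k(Q)}i/L)$. Adding the results, we obtain $\U=u_1+u_2$ with
\begin{equation*}
\|u_1\|_1+\|u_2\|_2^2\le C(L^{-1}+L^{2N+2}2^{-\delta s})A\le CA/L.
\end{equation*}
Thus $|\{|\U|>L^{-1/4}\}|\le CL^{-1/2}A$. It remains to use \eqref{upgrade} with $p=2$, $p_1=3$, and \eqref{P_norm}.
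\end{proof}

\begin{lemma}\label{var}
If $\|\Omega\|_\infty\le1$, then $\|\V\|_2^2\le C2^{-\delta s}A$.
\end{lemma}
\begin{proof}
Let $\delta$ be as in Lemma \ref{BV}. For every $\Q'\subset\Q$ and $1\le\tau<\tau'\le2$ that lemma gives
\begin{equation}\label{subfamily}
\Big\|\sum_{Q\in\Q'}T_{\tau2^{k(Q)},\tau'2^{k(Q)}}b_Q\Big\|_2^2\le C2^{-\delta s}\sum_{Q\in\Q'}|Q|.
\end{equation}
Take an integer $1\le L\le2^s$ comparable to $2^{\delta s/3}$ and let $t_{k,i}=2^k(1+i/L)$. For $0\le i<L$ put
\begin{align*}
\Delta_{k,i}(x)&=B(x,t_{k,i+1})-B(x,t_{k,i}),\\
E_{k,i}(x)&=\sum_{Q:\,k(Q)=k}\ \int_{t_{k,i}<|x-y|\le t_{k,i+1}}|K(x-y)b_Q(y)|\,dy.
\end{align*}
For $t_{k,i}<t\le t_{k,i+1}$ we write, omitting $x$,
\begin{equation*}
B(t)=B(2^k)+[B(t_{k,i})-B(2^k)]+[B(t)-B(t_{k,i})].
\end{equation*}
If functions of $t$ have disjoint supports, the squared $2$-variation of their sum is at most twice the sum of their squared total variations. We use this for the second summand, split according to $k$, and for the third, split according to $(k,i)$. This yields
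\begin{equation}\label{three}
\V\le\V_0+C\Big(L\sum_{k,i}|\Delta_{k,i}|^2\Big)^{1/2}+C\Big(\sum_{k,i}E_{k,i}^2\Big)^{1/2},
\end{equation}
where $\V_0(x)$ is the $2$-variation of the sequence $B(x,2^k)$.

By \eqref{subfamily}, applied for each $k$ and $i$ separately, the square of the second term in \eqref{three} has integral at most $CL^22^{-\delta s}A\le CA/L$. The cubes which contribute to $E_{k,i}(x)$ have side $2^{k-s}\le2^k/L$, so they lie in a shell of volume at most $C2^{kd}/L$. As $\|b_Q\|_1\le|Q|$, we get $E_{k,i}\le C/L$. Hence $\sum E_{k,i}^2\le CP/L$, and this too has integral at most $CA/L$.

We turn to $\V_0$. Each $\widehat Q$ is contained in a cube $J(Q)$ of side $2^{k(Q)+5}$ from one of the $3^d$ dyadic grids shifted by thirds. Splitting $\Q$, we may assume that the grid is the same for all $Q$. Let $\mathcal J$ be the set of the cubes $J(Q)$, let $g(Q)$ be the number of members of $\mathcal J$ strictly containing $J(Q)$, and let
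\begin{equation*}
S_m=\sum_{Q:\,g(Q)<m}T_{2^{k(Q)},2^{k(Q)+1}}b_Q.
\end{equation*}
The members of $\mathcal J$ containing a point $x$ form a chain. Let $G(x)$ be its length and $m(k)$ the number of its cubes of side at least $2^{k+5}$. Then $B(x,2^k)=S_{G(x)}(x)-S_{m(k)}(x)$ and $m(k)$ is monotone. So $\V_0(x)$ is at most the $2$-variation of $S_m(x)$, $0\le m\le G(x)$.

Put $\nu=(d+1)s$ and $Z=\{G>2^\nu\}$. Every integer interval in $[0,2^\nu)$ is a disjoint union of dyadic intervals, at most two of each length. This gives Menshov's inequality in the form of \cite{LL}:
\begin{equation*}
\V_0\le\sqrt2\sum_{l=0}^\nu\Big(\sum_j|S_{(j+1)2^l}-S_{j2^l}|^2\Big)^{1/2}\quad\text{outside }Z.
\end{equation*}
For fixed $l$ the differences involve disjoint subfamilies of $\Q$. By \eqref{subfamily},
\begin{equation*}
\int_{Z^c}\V_0^2\le Cs^22^{-\delta s}A.
\end{equation*}
Finally $|Z|\le2^{-\nu}\sum_Q|J(Q)|\le C2^{-s}A$, and therefore
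\begin{equation*}
\int_Z\V_0^2\le|Z|^{1/3}\|P\|_3^2\le C2^{-s/3}A.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{Lq}
If $\|\Omega\|_q\le1$ and $1<p<q$, then $\|\U\|_p^p+\|\V\|_p^p\le C2^{-\delta s}A$.
\end{lemma}
\begin{proof}
Let $\delta$ be admissible in Lemmas \ref{BV} and \ref{var}, let $H=2^{\delta s/8}$, and let $u$ stand for $|\U|$ or $\V$. Split $\Omega$ at the height $H$. The unbounded part has $L^1$ norm at most $H^{1-q}$, and vanishes if $q=\infty$. By \eqref{P_norm} and the two lemmas, $u\le u_1+u_2$ with
\begin{equation*}
\|u_1\|_1\le CH^{1-q}A,\qquad\|u_2\|_2^2\le CH^22^{-\delta s}A=CH^{-6}A.
\end{equation*}
For $\eta=H^{-\min\{1,(q-1)/2\}}$ we obtain $|\{u>\eta\}|\le C\eta A$. Now apply \eqref{upgrade} with some $p<p_1<q$.
\end{proof}

From here until the end of the proof of Theorem \ref{main} the function $\Omega$ has mean zero, $\|\Omega\|_q=1$, and
\begin{equation*}
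p=3\quad\text{if }q=\infty,\qquad p=(1+q)/2\quad\text{if }q<\infty.
\end{equation*}

\begin{lemma}\label{weight}
There is $\delta>0$ such that for every weight $w$
\begin{equation*}
\int(\V-2^{-\delta s})_+\,w\le C\sum_Q|Q|\,m_{\lfloor\delta s\rfloor}(w,\widehat Q).
\end{equation*}
\end{lemma}
\begin{proof}
Let $\delta$ be the exponent of Lemma \ref{Lq} divided by $p$, and let $\eta=2^{-\delta s}$. If $\V'$ is the function $\V$ built from a subfamily $\Q'$, then
\begin{equation}\label{excess}
\int(\V'-\eta)_+\le\eta^{1-p}\|\V'\|_p^p\le C\eta\sum_{Q\in\Q'}|Q|.
\end{equation}
Fix $u>0$. Let $\Q'$ consist of the cubes with $\phi_{\widehat Q}(u)^{1/q'}>\eta$, and let $P''$ be the function $P$ built from the remaining cubes. Then $(\V-\eta)_+\le(\V'-\eta)_++P''$. By \eqref{excess}, and by \eqref{P_dual} with $v=1_{\{w>u\}}$,
\begin{equation*}
\int_{\{w>u\}}(\V-\eta)_+\le C\sum_Q|Q|\min\{\eta,\phi_{\widehat Q}(u)^{1/q'}\}.
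\end{equation*}
Integration over $u$ finishes the proof.
\end{proof}

In the last two lemmas $U$ is a linearization of $W_n$ and $h\ge0$ is bounded with compact support. The constants do not depend on $U$ or $n$.

\begin{lemma}\label{adjoint}
For every $\eta>0$
\begin{equation*}
\int_{\{Mh\le\eta\}}|U^*h|^p\le C\eta^{p-1}\|h\|_1.
\end{equation*}
\end{lemma}
\begin{proof}
We may take $\eta=1$. Let $\Q$ be the family of maximal dyadic cubes on which the mean $h_Q$ of $h$ exceeds $2^{d(s_0+2)}$. Then $h_Q\le C$, $A\le\|h\|_1$, and $Mh>1$ on every $Q^*$. We decompose not $h$ but the product $h(x)e(x,\rho)$, for each $\rho$. Put
\begin{equation*}
\Gamma(x,\rho)=\frac1{|Q|}\int_Qh(x')e(x',\rho)\,dx',\qquad\widetilde h(x)=h_Q\qquad(x\in Q\in\Q),
\end{equation*}
and $\Gamma=he$, $\widetilde h=h$ outside the cubes. Thus $\widetilde h\le C$ almost everywhere and $\|\widetilde h\|_1=\|h\|_1$.

Let $\gamma(y)=\int K(x-y)\Gamma(x,|x-y|)\,dx$. For bounded $\varphi$ with compact support and all $x,x'$ we have
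\begin{equation*}
\Big|\int K(x-y)e(x',|x-y|)\varphi(y)\,dy\Big|\le W_n\varphi(x).
\end{equation*}
Consequently $|\int\gamma\varphi|\le\int\widetilde h\,W_n\varphi$. Lemma \ref{Lp}, with the exponent $p'$, gives $\|\gamma\|_p^p\le C\|\widetilde h\|_p^p\le C\|h\|_1$.

Outside $\bigcup Q^*$ we have $U^*h-\gamma=\sum_{s\ge s_0}\U_s$. Here $\U_s$ is formed like $\U$, with the kernel $K(-x)$ and with
\begin{equation*}
\beta_Q(x,\rho)=\big(h(x)e(x,\rho)-\Gamma(x,\rho)\big)1_Q(x)1_{I_Q}(\rho).
\end{equation*}
These functions have integral zero in $x$. They are bounded by $n^{-1/2}(h(x)+h_Q)$, and their total variation in $\rho$ is at most $Cn^{1/2}(h(x)+h_Q)$. We estimate $\U_s$ once by \eqref{P_norm} and once by Lemma \ref{Lq}:
\begin{equation*}
\|\U_s\|_p\le C\min\{n^{-1/2},\,n^{1/2}2^{-\delta s/p}\}A^{1/p}\le C2^{-\delta s/(2p)}\|h\|_1^{1/p}.
\end{equation*}
This is summable in $s$.
\end{proof}

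\begin{lemma}\label{key}
There is $C_0>0$ such that $\int(|U^*h|-\M h)_+\le C_0\|h\|_1$.
\end{lemma}
\begin{proof}
Put $F_u=\{\M h\le u\}$. The integral in question equals
\begin{equation}\label{layer}
\int_0^\infty|F_u\cap\{|U^*h|>u\}|\,du\le\int_0^\infty u^{-p}\int_{F_u}|U^*h|^p\,dy\,du.
\end{equation}
We claim that on $F_u$, for every integer $j\ge0$,
\begin{equation}\label{tails}
M(h1_{\{h>2^ju\}})\le\frac{2^{-j(q'-1)}}{j+1}\,u.
\end{equation}
Let $R$ be a cube containing a point $y\in F_u$, and let $\phi_R$ refer to $h$. Since $v\phi_R(v)^{1/q'}\le m_0(h,R)\le u$ for all $v$, we have $\phi_R(2^ju)^{1/q'}\le2^{-j}$. Hence the mean of $h1_{\{h>2^ju\}}$ over $R$ is
\begin{equation*}
\int_0^\infty\min\{\phi_R(2^ju),\phi_R(v)\}\,dv\le2^{-j(q'-1)}m_j(h,R).
\end{equation*}
As $M_{(s)}h$ decreases with $s$, we also have $(j+1)m_j(h,R)\le\M h(y)\le u$. This proves \eqref{tails}.

Let $j_i=2^i-1$ and $\kappa_i=2^{-i}2^{-j_i(q'-1)}$, and write
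\begin{equation*}
h=h1_{\{h\le u\}}+\sum_{i\ge0}h_{i,u},\qquad h_{i,u}=h1_{\{2^{j_i}u<h\le2^{j_{i+1}}u\}}.
\end{equation*}
By \eqref{tails}, $Mh_{i,u}\le\kappa_iu$ on $F_u$. To the first summand we apply the $L^p$ bound for $U^*$, which is dual to Lemma \ref{Lp}, and to the others Lemma \ref{adjoint}. With H\"older's inequality in $i$ we get
\begin{equation*}
\int_{F_u}|U^*h|^p\le C\int_{\{h\le u\}}h^p+C\sum_i\big((i+1)^2\kappa_iu\big)^{p-1}\|h_{i,u}\|_1.
\end{equation*}
We insert this into \eqref{layer}. The first term contributes $C\|h\|_1$. Since $\int_0^\infty\|h_{i,u}\|_1\,du/u=2^i\log2\,\|h\|_1$, the second contributes
\begin{equation*}
C\|h\|_1\sum_i2^i\big((i+1)^2\kappa_i\big)^{p-1}.
\end{equation*}
The series converges. Indeed, for $q=\infty$ we have $p=3$ and $\kappa_i=2^{-i}$, while for $q<\infty$ the numbers $\kappa_i$ decay doubly exponentially.
\end{proof}

\section{Proof of Theorem \ref{main}.}

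We will find $C_1$ such that, uniformly in $n$,
\begin{equation}\label{goal}
w\{W_nf>C_1\}\le C\int|f|\,\M w.
\end{equation}
By homogeneity this is a weak type estimate for $W_n$ at all levels. Together with \eqref{jump_W} it bounds the first term in \eqref{main_est}. It also bounds the second, because by \eqref{var_W}
\begin{equation*}
\{V_\varrho f>\alpha\}\subset\bigcup_{j\ge0}\{W_{2^j}f>c\,2^{j(1/2-1/\varrho)/2}\alpha\}.
\end{equation*}

By monotone convergence we may assume in \eqref{goal} that $w$ is bounded with compact support and that the radii in $W_n$ belong to a finite set. Then only the values of $f$ on a bounded set matter, so we may take $f\in L^1$. Let $\Q$ be the family of maximal dyadic cubes with $\int_Q|f|>|Q|$. The Calder\'on--Zygmund decomposition reads
\begin{equation*}
f=2^dg+2^{d+1}b,\qquad b=\sum_Qb_Q,
\end{equation*}
where $|g|\le1$ and the $b_Q$ are atoms. The function $2^dg$ equals the mean of $f$ on each $Q$, and equals $f$ elsewhere. For $E=\bigcup Q^*$ we have
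\begin{equation*}
w(E)\le C\sum_Q|Q|\inf_QMw\le C\int|f|\,\M w.
\end{equation*}
It remains to estimate $W_nb$ and $W_ng$ with respect to $\widetilde w=w1_{E^c}$.

\medskip
\noindent{\bf The function $b$.} Write $\V_s$ for the function $\V$ with the parameter $s$. Outside $E$ only $s\ge s_0$ contribute to $T_{a,a'}b$, so by the Cauchy--Schwarz inequality
\begin{equation*}
W_nb\le\sum_{s\ge s_0}\V_s\le C_2+\sum_{s\ge s_0}(\V_s-2^{-\delta s})_+,
\end{equation*}
with $\delta$ from Lemma \ref{weight} and $C_2=\sum_{s\ge0}2^{-\delta s}$. Since $Q\subset\widehat Q$ and $|Q|\le\int_Q|f|$, that lemma gives
\begin{equation*}
\widetilde w\{W_nb>C_2+1\}\le C\sum_{s\ge s_0}\int|f|\,M_{(\lfloor\delta s\rfloor)}w\le C\int|f|\,\M w.
\end{equation*}

\medskip
\noindent{\bf The function $g$.} Choose a linearization with $Ug=W_ng$. Let $F=\{W_ng>2C_0\}$ and $h=\widetilde w1_F$. By Lemma \ref{key} and the bound $|g|\le1$,
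\begin{equation*}
2C_0\|h\|_1\le\int h\,Ug=\int g\,U^*h\le\int|g|\,\M h+C_0\|h\|_1.
\end{equation*}
Hence $\widetilde w(F)\le C_0^{-1}\int|g|\,\M\widetilde w$.

Let $y,y'\in Q\in\Q$, and let $R\ni y$ be a cube with $m_s(\widetilde w,R)>0$. Then $R$ meets the complement of $Q^*$, so $3R\supset Q$. Since $m_s(\widetilde w,R)\le3^dm_s(w,3R)$, we obtain $\M\widetilde w(y)\le3^d\M w(y')$. It follows that
\begin{equation*}
\int_Q|g|\,\M\widetilde w\le C\int_Q|f|\,\M w.
\end{equation*}
Outside the cubes $|g|\le|f|$. Therefore $\widetilde w(F)\le C\int|f|\,\M w$, and \eqref{goal} holds with $C_1=2^{d+1}(C_0+C_2+1)$. \qed

\medskip
\noindent{\bf Remark.} Lemma \ref{adjoint} and the weak type of $M$ show that the operators $U^*$ are uniformly of weak type $(1,1)$. Interpolation with $L^2$, duality and \eqref{var_W} then give $\|V_\varrho f\|_r\le Cr\|\Omega\|_q\|f\|_r$ for $3\le r<\infty$, with $C$ independent of $r$.

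\begin{proof}[Proof of Corollary \ref{char}]
Let $\Omega\in L^q$ for all $q<\infty$ and let $w\in A_1$. By the reverse H\"older inequality there is $r>1$ with $M_rw\le Cw$. Choose $q$ so that $t=r/q'>1$. If $x\in R$, then $\phi_R(u)^{1/q'}\le(M_rw(x)/u)^t$, and so
\begin{equation*}
m_s(w,R)\le t'2^{-s/t'}M_rw(x).
\end{equation*}
Thus $\M_qw\le Cw$ and Theorem \ref{main} applies.

Conversely, suppose that $\Omega\notin L^q$ for some $1<q<\infty$. Then $\Omega\notin L^{2q,\infty}$. So there are $H_j\ge2^j$ and sets $\Theta_j\subset\{|\Omega|>H_j\}$ with $\sigma(\Theta_j)=H_j^{-2q}$. Let $\gamma=1-1/(4q)$ and
\begin{equation*}
E_j=\{x:1<|x|<2,\ x/|x|\in\Theta_j\},\qquad w=\sum_{j\ge1}j^{-2}\big(|E_j|^{-1}M1_{E_j}\big)^\gamma.
\end{equation*}
This function is bounded near the origin. By the theorem of Coifman and Rochberg \cite{CoR} its summands are $A_1$ weights with a common constant, so $w\in A_1$.

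Let $f_\varepsilon$ be the $L^1$ normalized indicator of the ball $B(0,\varepsilon)$. The norms $\|f_\varepsilon\|_{L^1(w)}$ are bounded for small $\varepsilon$. Along a sequence $\varepsilon\to0$ we have $T_{1/2,3}f_\varepsilon\to K$ almost everywhere on $\{1<|x|<2\}$, and $|K|>2^{-d}H_j$ on $E_j$. By Fatou's lemma, either of the weak type estimates would imply $\sup_jH_jw(E_j)<\infty$. But
\begin{equation*}
H_jw(E_j)\ge j^{-2}H_j|E_j|^{1-\gamma}\ge cj^{-2}H_j^{1/2}\longrightarrow\infty.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{bounded}]
1. Let $\Phi$ be a Young function, and let $\|w\|_{\Phi,R}$ be the normalized Luxemburg norm on $R$. For $E\subset R$ with $|E|=2^{-s}|R|$, Jensen's inequality on $E$ gives
\begin{equation*}
w(E)/|R|\le2^{-s}\Phi^{-1}(2^s)\|w\|_{\Phi,R}.
\end{equation*}
Hence
\begin{equation}\label{orlicz}
\M_\infty w\le\Big(\sum_{s\ge0}2^{-s}\Phi^{-1}(2^s)\Big)M_\Phi w.
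\end{equation}
The series converges for $\Phi(t)=t\log^{1+\epsilon}(e+t)$.

2. For $\Phi(t)=t^r$ the estimate \eqref{orlicz} gives $\M_\infty w\le Cr'M_rw$. By the sharp reverse H\"older inequality of \cite{HP}, we have $M_rw\le2Mw$ for $r=1+(C_d[w]_{A_\infty})^{-1}$. It remains to recall that $Mw\le[w]_{A_1}w$ and $[w]_{A_\infty}\le[w]_{A_1}$.

3. Let $L$ be large, $J=\log L$, $\tau=L^{-3}$ and
\begin{equation*}
w(x)=\operatorname{dist}(x,\Z^d)^{-d+1/J}.
\end{equation*}
For $m\in\Z^d$ and $t\le1/2$ we have $w(B(m,t))=c_dJt^{1/J}$. It follows that $[w]_{A_1}\le CJ$ and $w(B(m,\tau))\ge cJ$.

Let $\Lambda=\Z^d+(\frac12,\dots,\frac12)$. Denote by $\Theta$ the set of unit vectors at distance at most $10\tau$ from some $z/|z|$ with $z\in\Lambda$, $|z|\le3L$. Then $\sigma(\Theta)\le CL^d\tau^{d-1}\le C/L$. We take
\begin{equation*}
\Omega=1_\Theta-\sigma(\Theta),\qquad f=\sum_{y\in\Lambda,\ |y|\le2L}\frac{1_{B(y,\tau)}}{|B(y,\tau)|}.
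\end{equation*}
Thus $\Omega$ has mean zero, $\|\Omega\|_\infty\le1$, $\Omega\ge1/2$ on $\Theta$, and $\int fw\le CL^d$.

Let $x\in B(m,\tau)$ with $m\in\Z^d$, $|m|\le L$. For every $y'$ in the support of $f$ the direction of $x-y'$ belongs to $\Theta$. Therefore
\begin{equation*}
T_{1/4,4L}f(x)\ge c\sum_{z\in\Lambda,\ |z|\le L}|z|^{-d}>2c_1J.
\end{equation*}
These points $x$ form a set of $w$-measure at least $cJL^d$. With $\lambda=2c_1J$ and $\alpha=c_1J$, each term on the left of \eqref{main_est} is at least $cJ^2\alpha^{-1}\int fw$. Hence $\psi(CJ)\ge cJ^2$ for all large $J$.
\end{proof}

\end{document}
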